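\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{theor}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}
\newenvironment{demo}{\par\smallskip\noindent{\it Proof: }}
{\hfill\rule{0.5em}{0.5em}\par\smallskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Maximal supersymmetry of the Dirac operators in curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the limit $\cN=4$, obeyed in curved manifolds by the
Dirac-type operators of the second rank Killing-Yano tensors, disappears when
higher ranks are admitted, and the true limit is determined. On a Riemannian
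spin manifold, every self-adjoint first-order operator which reverses chirality
and has the same square as the Dirac operator $D$ is proved to be covariantly
constant. In any signature, the largest superalgebra
$\{Q_i,Q_j\}=2\delta_{ij}D^2$ of covariantly constant operators containing $D$
has exactly $\cN=2\nu+2$ supercharges, where $2^\nu$ is the largest number of
isomorphic parts into which one chiral sector splits under holonomy. This number
is evaluated for all the simply connected Riemannian and Lorentzian manifolds of
even dimension. In the Riemannian case it equals the multiplicity of the zero
weight of the holonomy representation, unless this multiplicity vanishes, when
it is 4 for the hyper-K\"ahler spaces and 2 for the others. In particular, a
compact simple Lie group of even rank $r$ has $\cN=r$. For every $\cN$, the
connected group of pointwise transformations preserving such a superalgebra is
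trivial, $U(1)$ or $SU(2)$.

Pacs 04.62.+v, 11.30.Pb
\end{abstract}

\tableofcontents

\section{Introduction}

The square of the Dirac operator $D$ of a curved manifold is a supersymmetric
Hamiltonian having $D$ as a supercharge. Its supersymmetry is extended when one
can find other first-order operators with the same square, anticommuting with
$D$ and with each other. The natural problem is to find how many such operators
a given geometry allows, and which transformations relate them.

The linear part of this problem is well understood. Carter and McLenaghan
\cite{CML} found that a Killing-Yano (K-Y) tensor $f$ of rank two produces an
operator $D_f$ anticommuting with $D$, and the pseudo-classical version of this
mechanism was given in Ref.~\cite{GRH}. The extension to any rank, and the
classification of the first-order operators commuting or anticommuting with $D$,
can be found in Refs.~\cite{BK,Car,CKK}.

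The quadratic condition $Q^2=D^2$ has been studied for the operators built from
second rank tensors. Klishevich \cite{Kl} related it to the covariantly constant
square roots of the metric. Cot\u aescu and Visinescu \cite{CV,CV2} developed
the theory of these {\em unit roots}, real or complex, in arbitrary dimension
and signature. Their main result is that the Dirac-type operators are connected
to $D$ by a group which is either $U(1)$ or $SU(2)$. The second case requires a
triplet of unit roots, forces the manifold to be Ricci flat and leads to an
$\cN=4$ superalgebra. Kirchberg, L\"ange and Wipf \cite{KLW} treated the
Riemannian ansatz $Q=iI^{\mu}{}_{\nu}\gamma^{\nu}\nabla_\mu$, with gauge fields,
and found that the supercharges correspond to anticommuting parallel complex
structures. More than three such structures exist only in flat space, as is
known from sigma models \cite{AGF} and from the theory of Clifford structures
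\cite{MS}.

Here we remove the restriction on the rank and, for Riemannian metrics, any
ansatz on the form of the supercharges. We obtain the following results.
\begin{enumerate}
\item[(I)] In Riemannian signature every odd self-adjoint first-order square
root of $D^2$ is covariantly constant (Theorem \ref{rigid}).
\item[(II)] In any signature, and for any topology, the maximal number of
covariantly constant supercharges is $2\nu+2$, where $\nu$ is read from the
action of the holonomy group on the chiral spinors (Theorem \ref{main}).
\item[(III)] This number is computed for the simply connected manifolds with
completely reducible holonomy, which include the Riemannian ones, and for the
simply connected Lorentzian manifolds (Theorems \ref{expl} and \ref{lor}). It is
unbounded even on irreducible Einstein manifolds of positive scalar curvature.
\item[(IV)] The alternative $U(1)$ or $SU(2)$ of Ref.~\cite{CV} holds for all
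these superalgebras, whenever they have a continuous pointwise symmetry
(Theorem \ref{sym}). However, the $SU(2)$ symmetry no longer implies Ricci
flatness.
\end{enumerate}

Several tools come from elsewhere. The identity behind (I) is a form of the
generalized Lichnerowicz formula \cite{Bis,AT}. The upper bound in (II) uses
Adams' computation of the K-theory of the projective spaces \cite{Ad}, in the
manner of Adams, Lax and Phillips \cite{ALP} (see also \cite{Cau}). The role of
the zero weight in the decomposition of spinors was pointed out by Kostant
\cite{Ko} and Panyushev \cite{Pa}. As far as we know, the statements (I)--(IV)
are new in this generality.

Section 2 is concerned with a single square root of $D^2$. In Section 3 we
count the supercharges, and in Section 4 we study their continuous symmetries.
Examples are collected in Section 5, which is followed by the conclusions. Two
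appendices contain a computation with characters and the analysis of the
Lorentzian holonomy.

\section{The square roots of $D^2$}

\subsection{Roots and superalgebras}

Let $M$ be a connected oriented pseudo-Riemannian manifold of dimension $n=2l$
with a fixed spin structure. Its complex spinor bundle $S$ has rank $2^l$. By a
{\em matrix} we mean a smooth section of ${\rm End}\,S$. The gamma-matrices obey
$\{\gamma^\mu,\gamma^\nu\}=2g^{\mu\nu}$, and
\begin{equation}\label{lich}
D=i\gamma^\mu\nabla_\mu\,,\qquad D^2=-\nabla^\mu\nabla_\mu+\tfrac14R\,.
\end{equation}
The chiral matrix $\Gamma$, with $\Gamma^2=1$, gives the projectors
$P_\pm=\frac12(1\pm\Gamma)$ and the splitting $S=S^+\oplus S^-$. An operator is
{\em even} or {\em odd} according as it commutes or anticommutes with $\Gamma$.
For Riemannian metrics the $\gamma^\mu$ are Hermitian, and self-adjointness is
always meant in the formal sense.

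We denote by $\cA$ the finite-dimensional algebra of the covariantly constant
matrices. Its elements commute with $D^2$. Expanded in antisymmetrized products
of gamma-matrices, they are the covariantly constant complex K-Y tensors of all
ranks.

\begin{defin}
A {\em root} is a first-order differential operator
$Q=i\sigma^\mu\nabla_\mu+b$ on $S$ such that $Q^2=D^2$. It is {\em covariantly
constant} if $\nabla_\nu\sigma^\mu=0$ and $b=0$.
\end{defin}
\begin{defin}
A {\em D-superalgebra} of dimension $N$ is the real span $\dd$ of $N$ roots
satisfying
\begin{equation}\label{susy}
Q_1=D\,,\qquad \{Q_i,Q_j\}=2\delta_{ij}D^2\,,\qquad i,j=1,\dots,N\,.
\end{equation}
It is called odd, self-adjoint or covariantly constant when all the $Q_i$ have
that property.
\end{defin}
We write $Q(a)=a_iQ_i$ for $a\in\RR^N$, so that the sphere $S^{N-1}$
parametrizes a family of roots. The odd self-adjoint case is the usual setting
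of supersymmetric quantum mechanics \cite{KLW}. The superalgebras of
Ref.~\cite{CV} are odd and covariantly constant, but need not be self-adjoint.

The coefficients of any root satisfy $\{\sigma^\mu,\sigma^\nu\}=2g^{\mu\nu}$.
Therefore we need a smooth version of Pauli's theorem.
\begin{lem}\label{pauli}
If $\{\sigma^\mu,\sigma^\nu\}=2g^{\mu\nu}$, then locally
$\sigma^\mu=U\gamma^\mu U^{-1}$, where $U$ is smooth and $\det U=1$. The matrix
$U$ is unique up to a $2^l$-th root of unity, and it depends smoothly on any
parameters. Moreover,
\begin{enumerate}
\item[(a)] if $M$ is Riemannian and the $\sigma^\mu$ are Hermitian, $U$ is
unitary;
\item[(b)] if the $\sigma^\mu$ are odd, $U^{-1}\Gamma U=\pm\Gamma$;
\item[(c)] if $\nabla_\nu\sigma^\mu=0$, then $\nabla_\nu U=0$ and
$i\sigma^\mu\nabla_\mu=UDU^{-1}$.
\end{enumerate}
\end{lem}
\begin{demo}
The complex Clifford algebra has a single irreducible representation, of
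dimension $2^l$. Hence at a given point $\sigma^\mu=U_0\gamma^\mu U_0^{-1}$, with
$U_0$ unique up to a factor. In a local orthonormal frame, let $\gamma_I$ and
$\sigma_I$ be the ordered products labelled by $I\subset\{1,\dots,n\}$. The
smooth matrix $\sum_I\sigma_IU_0\gamma_I^{-1}$ intertwines $\gamma^\mu$ with
$\sigma^\mu$ and equals $2^nU_0$ at the given point. Near that point it is
invertible and can be normalized.

In case (a), $U^\dagger U$ commutes with the $\gamma^\mu$, so it is a positive
scalar of determinant one. In case (b), $U^{-1}\Gamma U$ is an involution
anticommuting with the $\gamma^\mu$. In case (c), $U^{-1}\nabla_\nu U$ commutes
with the $\gamma^\mu$, so it is a scalar, and its trace is
$\partial_\nu\log\det U=0$.
\end{demo}

\begin{rem}
Nothing is lost by taking $n$ even. For odd $n$ and irreducible spinors, the
product $\sigma_1\cdots\sigma_n$ is a non-zero scalar with a prescribed square.
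It is constant along any path of roots, but has opposite signs for $D$ and $-D$.
Thus $N=1$.
\end{rem}

\subsection{Rigidity in Riemannian manifolds}

We show that positivity forces the roots to be covariantly constant. The
argument is pointwise, so neither compactness nor completeness is needed.

\begin{theor}\label{rigid}
Let $M$ be Riemannian and let $Q$ be an odd self-adjoint first-order operator
such that $Z=Q^2-D^2$ is of order zero. Then $\tr Z\le0$ everywhere, and
$\tr Z\equiv0$ if and only if $Q$ is a covariantly constant root. In particular,
every odd self-adjoint root is covariantly constant.
\end{theor}
\begin{demo}
We work locally, in an orthonormal frame. The leading coefficients of $Q$ are
Hermitian, odd and obey the Clifford relations. By Lemma \ref{pauli} there is a
unitary $U$ with $\det U=1$ such that
\begin{equation}
U^{-1}QU=D+W\,,
\end{equation}
where $W$ is a Hermitian matrix. It is odd because of Lemma \ref{pauli}(b).
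Put $C_\mu=\frac12\{\gamma_\mu,W\}$. Starting from
\[
(D+W)^2=D^2+2iC^\mu\nabla_\mu+i\gamma^\mu(\nabla_\mu W)+W^2
\]
and completing the square, we obtain
\begin{equation}\label{sq1}
(D+W)^2=-(\nabla^\mu-iC^\mu)(\nabla_\mu-iC_\mu)+\tfrac14R
+\tfrac i2[\gamma^\mu,\nabla_\mu W]+W^2-C^\mu C_\mu\,.
\end{equation}
On the other hand, with $B_\mu=U^{-1}\nabla_\mu U$, the same operator is
\begin{equation}\label{sq2}
U^{-1}(D^2+Z)U=-(\nabla^\mu+B^\mu)(\nabla_\mu+B_\mu)+\tfrac14R+U^{-1}ZU\,.
\end{equation}
The first-order terms of Eqs.~(\ref{sq1}) and (\ref{sq2}) give $B_\mu=-iC_\mu$.
The remaining terms then give
\begin{equation}\label{trz}
\tr Z=\tr W^2-\sum_\mu\tr C_\mu^2\,.
\end{equation}

Expand $W=\sum_Iw_I\hat\gamma_I$, where $\hat\gamma_I$ is $\gamma_I$ multiplied
by a phase which makes it Hermitian. The $w_I$ are real and only odd $|I|$
occur. For such $I$, the matrix $\gamma_\mu$ commutes with $\hat\gamma_I$ if
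$\mu\in I$ and anticommutes with it otherwise. Hence
$C_\mu=\gamma_\mu\sum_{I\ni\mu}w_I\hat\gamma_I$ and
$\tr C_\mu^2=2^l\sum_{I\ni\mu}w_I^2$. Equation (\ref{trz}) becomes
\begin{equation}
\tr Z=-2^l\sum_{|I|\ {\rm odd}}(|I|-1)\,w_I^2\le0\,.
\end{equation}
If this vanishes identically, then $W=w_\mu\gamma^\mu$ and $B_\mu=-iw_\mu$. But
$B_\mu$ is traceless, so $W=0$ and $\nabla_\mu U=0$. Thus $Q=UDU^{-1}$ is a
covariantly constant root. The converse is obvious.
\end{demo}

\begin{rem}\label{sharp}
The algebraic condition $f^2=-1$ on a K-Y tensor does not by itself imply
$\nabla f=0$, as the nearly K\"ahler form of $S^6$ shows. For this reason we
include covariant constancy in the meaning of the term {\em unit root}.

Furthermore, Theorem \ref{rigid} does not extend to all signatures. In
$\RR^{3,3}$, with the metric $2\,du_a\,dv_a$, the tensor
$f=\varepsilon_{abc}v_a\,dv_b\wedge dv_c$ is a K-Y one, so $\{D,D_f\}=0$
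\cite{BK,Car}. The operator $D_f$ is an odd polynomial in the mutually
anticommuting matrices $\gamma(dv_a)$. Its coefficients are polynomials in the
commuting operators $v_a$ and $\partial/\partial u_a$. Hence $D_f^2=0$, and
$D+D_f$ is an odd root which is not covariantly constant.
\end{rem}

\subsection{Families of roots and K-Y tensors}

The matrix of Lemma \ref{pauli} is only local, but it becomes global for the
roots which can be deformed to $D$.
\begin{lem}\label{lift}
Let $Q(t)$ be a smooth family of covariantly constant roots, parametrized by a
simply connected manifold $X$, with $Q(t_0)=D$. There is a smooth map
$U:X\to\cA$ such that $U(t_0)=1$, $\det U(t)=1$ and $Q(t)=U(t)DU(t)^{-1}$.
\end{lem}
\begin{demo}
The normalized solutions of Lemma \ref{pauli} form a finite covering of
$X\times M$. Over $\{t_0\}\times M$ it has the section $U=1$. This extends to
$X\times M$, since the inclusion induces an isomorphism of fundamental groups.
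By Lemma \ref{pauli}(c), each $U(t)$ belongs to $\cA$.
\end{demo}
\begin{cor}\label{KY}
Every odd covariantly constant root $Q$ anticommuting with $D$ has the form
\begin{equation}\label{QS}
Q=i[D,\Sigma]=-\sum_{r\ {\rm even}}\frac{2}{(r-1)!}\,
f^{(r)\,\nu}{}_{\mu_2\dots\mu_r}\gamma^{\mu_2}\cdots\gamma^{\mu_r}\nabla_\nu\,,
\end{equation}
where $\Sigma=\sum_{r}\frac1{r!}f^{(r)}_{\mu_1\dots\mu_r}\gamma^{\mu_1}\cdots
\gamma^{\mu_r}$ is built from covariantly constant K-Y tensors of even ranks
$r\ge2$.
\end{cor}
\begin{demo}
Apply Lemma \ref{lift} to $D\cos t+Q\sin t$, $t\in\RR$. By Lemma \ref{pauli}(b)
and continuity, $U(t)$ is even. Take $\Sigma=iU'(0)$, which is traceless.
\end{demo}
The operators of Ref.~\cite{CV} are those with $r=2$ only.

\section{The number of supercharges}

\subsection{The general formula}

Fix $x\in M$ and let $H$ be the full holonomy group of $S$ at $x$, so that $\cA$
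is the commutant of $H$ in ${\rm End}\,S_x$. According to the Krull-Schmidt
theorem,
\begin{equation}\label{KS}
S^\pm_x\simeq\bigoplus_jm_j^\pm E_j\,,
\end{equation}
where the $E_j$ are mutually non-isomorphic indecomposable $H$-modules and the
multiplicities $m_j^\pm\ge0$ are uniquely determined. For Riemannian metrics the
$E_j$ are irreducible. We use the standard fact that the quotient of $\cA$ by
its radical is the product of the full matrix algebras of sizes $m_j^++m_j^-$.
In the $j$-th irreducible representation $\pi_j$ of $\cA$, the projector
$\pi_j(P_\pm)$ has rank $m_j^\pm$.

\begin{defin}
Let $\nu_\pm$ be the largest integer $k$ such that $2^k$ divides $m_j^\pm$ for
all $j$. We put $\nu=\max(\nu_+,\nu_-)$ and $\cN(M)=2\nu+2$.
\end{defin}

We also need the following theorem of Adams \cite[Theorem 7.3]{Ad}. If $L$ is
the complexified tautological line bundle of $\RR P^m$, then $[L]-1$ has order
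$2^{\lfloor m/2\rfloor}$ in the complex K-theory of $\RR P^m$.

\begin{theor}\label{main}
In any signature, every covariantly constant D-superalgebra has dimension
$N\le\cN(M)$. There is an odd one with $N=\cN(M)$, and for Riemannian metrics it
can be chosen self-adjoint.
\end{theor}
\begin{demo}
{\em Existence.} Let $P$ be the projector on a chiral sector with $\nu_\pm=\nu$.
As an $H$-module this sector is $E\otimes\CC^{2^\nu}$, with $H$ acting only on
$E$. The space $\CC^{2^\nu}$ carries $2\nu+1$ anticommuting Hermitian
involutions. Extending them by zero on the other sector, we obtain
$J_1,\dots,J_{2\nu+1}\in\cA$ with
\begin{equation}\label{J}
J_i=PJ_iP\,,\qquad\{J_i,J_j\}=2\delta_{ij}P\,.
\end{equation}
In the Riemannian case the factorization can be taken isometric, and then the
$J_i$ are Hermitian. Define the odd covariantly constant operators
\begin{equation}\label{Qi}
Q_{i+1}=i[D,J_i]\,,\qquad i=1,\dots,2\nu+1\,.
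\end{equation}
They anticommute with $D$, since $\{D,[D,J_i]\}=[D^2,J_i]=0$. From $DP=(1-P)D$
we get $J_iDJ_j=0$, whence
\[
Q_{i+1}Q_{j+1}=DJ_iJ_jD+J_iJ_jD^2\,.
\]
Therefore $\{Q_{i+1},Q_{j+1}\}=2\delta_{ij}(DPD+PD^2)=2\delta_{ij}D^2$. Together
with $Q_1=D$ we have $2\nu+2$ supercharges.

{\em Upper bound.} We may assume $N\ge3$. Then $S^{N-1}$ is simply connected, and
Lemma \ref{lift} gives $U:S^{N-1}\to\cA$ with $Q(a)=U(a)DU(a)^{-1}$ and
$\det U(a)=1$. Since $\Gamma D\Gamma=-D$, both $U(-a)$ and $U(a)\Gamma$
transform $D$ into $-Q(a)$. Hence they differ by a scalar,
\begin{equation}\label{anti}
U(-a)=\epsilon\,U(a)\Gamma\,.
\end{equation}
Taking determinants, we see that $\epsilon$ can assume only finitely many
values. It is thus independent of $a$, and applying Eq.~(\ref{anti}) twice gives
$\epsilon=\pm1$.

Fix $j$. The involution $\tau=\pi_j(\epsilon\Gamma)$ has the eigenvalue $1$ with
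multiplicity $p=m_j^{\epsilon}$ and the eigenvalue $-1$ with multiplicity
$q=m_j^{-\epsilon}$. The quotient of $S^{N-1}\times\CC^{p+q}$ by
$(a,v)\sim(-a,\tau v)$ is the vector bundle $\CC^p\oplus L^{\oplus q}$ over
$\RR P^{N-1}$. According to Eq.~(\ref{anti}), the map
\[
(a,v)\mapsto\pi_j(U(a))\,v
\]
takes equal values at identified points. It is invertible on each fiber, so it
trivializes this bundle. Hence $q([L]-1)=0$, and Adams' theorem shows that
$2^{\lfloor(N-1)/2\rfloor}$ divides $m_j^{-\epsilon}$. The sign $\epsilon$ does
not depend on $j$. Consequently $\lfloor(N-1)/2\rfloor\le\nu_{-\epsilon}\le\nu$,
that is, $N\le2\nu+2$.
\end{demo}

Combining Theorems \ref{rigid} and \ref{main}, we obtain the solution of the
Riemannian problem without any ansatz.
\begin{cor}\label{riem}
On a connected Riemannian spin manifold of even dimension, the maximal number of
odd self-adjoint first-order operators obeying Eqs.~(\ref{susy}) is exactly
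$\cN(M)$.
\end{cor}
We note that $2\le\cN(M)\le n$. The lower value is the chiral supersymmetry,
$Q_2=i[D,P]=\pm i\Gamma D$, which is present on every manifold.

\subsection{Completely reducible holonomy}

Let $\hh$ be the complexified holonomy algebra acting on $V=T_xM\otimes\CC$. We
recall the splitting property that underlies the de Rham-Wu decomposition
\cite{Be}.
\begin{lem}\label{split}
If $V=V_1\oplus V_2$ is an orthogonal invariant decomposition, then
$\hh=\hh_1\oplus\hh_2$, where $\hh_1$ annihilates $V_2$ and $\hh_2$ annihilates
$V_1$. In particular, $V_1$ and $V_2$ have no non-trivial irreducible
constituent in common. The same holds over $\RR$.
\end{lem}
\begin{demo}
By the Ambrose-Singer theorem, $\hh$ is spanned by the values of algebraic
curvature tensors $R$ with values in $\hh$. For $X\in V_1$ and $Y\in V_2$ we have
$g(R(X,Y)Z,Z')=g(R(Z,Z')X,Y)=0$. The Bianchi identity then shows that $R(X,X')$
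annihilates $V_2$ for $X,X'\in V_1$, and similarly with the indices exchanged.
\end{demo}

Suppose now that $V$ is completely reducible, as always happens for Riemannian
metrics. Let $d$ be the dimension of the subspace of $V$ annihilated by a Cartan
subalgebra of $\hh$. It is even, since the non-zero weights come in opposite
pairs. A {\em triplet} is a set of three covariantly constant skew-symmetric
endomorphisms of $TM\otimes\CC$ which multiply as the quaternion units
\cite{CV}.

\begin{theor}\label{expl}
If $M$ is simply connected and its holonomy is completely reducible, then
\begin{equation}\label{formula}
\cN(M)=\begin{cases}
d&\text{if } d>0\,,\\
4&\text{if } d=0 \text{ and $M$ has a triplet}\,,\\
2&\text{otherwise}\,.
\end{cases}
\end{equation}
A Riemannian manifold with $d=0$ has a triplet if and only if it is
hyper-K\"ahler.
\end{theor}
\begin{demo}
The group $H$ is connected, so $\nu$ can be computed from $\hh$. Lemma
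\ref{char} of Appendix A gives $\cN=d$ for $d>0$. For $d=0$ it gives $\cN=2k+2$,
where $2^k$ is the largest power of two dividing the multiplicities of all the
irreducible constituents of $V$.

Let $d=0$, so that no constituent is trivial. Decomposing the metric on the
isotypic components, we write $V$ as an orthogonal sum of blocks of three types:
\begin{enumerate}
\item[(i)] an orthogonal irreducible module $F$;
\item[(ii)] $F\oplus F^*$, with $F$ irreducible and not self-dual;
\item[(iii)] $F\otimes\CC^2$, with $F$ irreducible and both factors symplectic.
\end{enumerate}
By Lemma \ref{split}, different blocks have no constituent in common. Hence
$k=1$ if all the blocks are of type (iii), and $k=0$ otherwise. In the first
case the Pauli matrices, multiplied by $-i$ and acting on the factors $\CC^2$,
form a triplet. Conversely, a triplet generates a $2\times2$ matrix algebra
which contains the identity and commutes with $\hh$, so all the multiplicities
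are even.

Finally, let $M$ be Riemannian with $d=0$. The real irreducible summands of
$T_xM$ are mutually inequivalent, by Lemma \ref{split}, and the commutant of
each one is $\RR$, $\CC$ or $\mathbb H$. Its complexification is of type (i),
(ii) or (iii), respectively. All the commutants are $\mathbb H$ precisely when
$M$ is hyper-K\"ahler.
\end{demo}

\subsection{Lorentzian spacetimes}

In Lorentzian signature the holonomy may fail to be completely reducible, but
the result is still simple. Choose a minimal non-degenerate holonomy-invariant
subspace $V_L\subset T_xM$ containing a time-like vector. Its orthogonal
complement $V_R$ is space-like, and the holonomy algebra splits as
$\hh_L\oplus\hh_R$. Let $d_R$ be the multiplicity of the zero weight of $\hh_R$
in $V_R$.

\begin{theor}\label{lor}
For a simply connected Lorentzian spin manifold of even dimension,
\begin{equation}
\cN(M)=\max\left(2,\;2\lceil d_R/2\rceil\right)\,.
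\end{equation}
\end{theor}
\begin{demo}
Lemma \ref{null} of Appendix B shows that $\nu$ is unchanged when $\hh_L$ is
replaced by the whole of $so(V_L)$. The algebra $so(V_L)\oplus\hh_R$ acts
completely reducibly. The zero weight occurs in $V_L$ once if $\dim V_L$ is odd
and does not occur otherwise. Since $\dim V_L$, $\dim V_R$ and $d_R$ have the
same parity, the total multiplicity is $2\lceil d_R/2\rceil$. If it is positive
we apply the first case of Lemma \ref{char}. If it vanishes, the weights of
$V_L$ have multiplicity one and the second case gives $\cN=2$.
\end{demo}

\section{Continuous symmetries of the superalgebras}

The groups $U(1)$ and $SU(2)$ were obtained in Ref.~\cite{CV} by applying the
Frobenius theorem to the algebra generated by the unit roots. For higher ranks
that algebra is not available. We use instead the action of the group on the
sphere of roots.

\begin{defin}
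The {\em pointwise symmetry group} $G(\dd)$ of a D-superalgebra is the group of
the invertible matrices $T$ with $T\dd\,T^{-1}=\dd$, taken modulo constant
factors.
\end{defin}

\begin{theor}\label{sym}
For any D-superalgebra of dimension $N\ge2$, in any signature, $G(\dd)$ is a Lie
group acting freely and orthogonally on $S^{N-1}$. Its identity component is
trivial, or $U(1)$ with $N$ even, or $SU(2)$ with $N$ divisible by four. This
component can be transitive only for $N=2$ or $N=4$.
\end{theor}
\begin{demo}
Let $TQ(a)T^{-1}=Q(a')$. Squaring and comparing the second-order terms, we find
$|a'|=|a|$, and then $TD^2T^{-1}=D^2$. The first-order part of $[D^2,T]$ is
$-2(\nabla^\mu T)\nabla_\mu$, so $T\in\cA$. Thus $G(\dd)$ is a closed subgroup
of $\cA^\times/\CC^\times$ and acts orthogonally on $\RR^N$. If $T$ fixes a root
$Q(a)$, it commutes with the coefficients $\sigma^\mu(a)$, which generate all
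the matrices. Then $T$ is a constant scalar, so the action is free.

Consequently the Lie algebra $\mathfrak g$ of $G(\dd)$ is a subalgebra of
$so(N)$ whose non-zero elements are invertible. Two commuting skew-symmetric
matrices have a common eigenvector with imaginary eigenvalues, so some
non-trivial real combination of them is singular. Hence $\mathfrak g$, which is
of compact type, has rank at most one. It is $0$, $\RR$ or $su(2)$.

Let $X\in\mathfrak g$ be non-zero, with eigenvalues $\pm i\omega_s$,
$\omega_s>0$, and let $\omega$ be the largest $\omega_s$. The element
$\exp(2\pi X/\omega)$ has a fixed vector, so it is the identity. This forces all
the $\omega_s$ to be equal. For $\mathfrak g=\RR$ the identity component is
therefore $U(1)$, and $N$ is even. For $\mathfrak g=su(2)$ the representation
$\CC^N$ is a sum of doublets. The identity component is then $SU(2)$, and $N$ is
divisible by four because the doublet is quaternionic. A free transitive action
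requires $\dim\mathfrak g=N-1$.
\end{demo}

Both transitive cases occur whenever the counting allows them.
\begin{theor}\label{su2}
Every $M$ has an odd covariantly constant D-superalgebra with $N=2$ and a
transitive $U(1)$ symmetry. It has one with $N=4$ and a transitive $SU(2)$
symmetry if and only if $\cN(M)\ge4$.
\end{theor}
\begin{demo}
The necessity follows from Theorem \ref{main}. If $\nu\ge1$, one chiral sector
has the form $E\otimes\CC^2$. We take $J_1,J_2,J_3$ to be the Pauli matrices on
the second factor. The matrices $\rho=\rho_0P+i\rho_jJ_j$, with real
coefficients, form a copy of $\mathbb H$, with conjugation
$\bar\rho=\rho_0P-i\rho_jJ_j$. The superalgebra defined by Eq.~(\ref{Qi})
consists of the operators
\[
Q_\rho=\rho_0D+i\rho_j[D,J_j]=D\rho+\bar\rho D\,.
\]
For a unit quaternion $u$ put $T=u+1-P$. Then
\begin{equation}
TQ_\rho T^{-1}=D\rho\bar u+u\bar\rho D=Q_{\rho\bar u}\,,
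\end{equation}
which is a transitive action of $SU(2)$ on $S^3$. For $N=2$ the same computation
applies with the single matrix $J_1=P$ and with $\CC$ in place of $\mathbb H$.
\end{demo}

\section{Examples}

\subsection{The limit of the second rank tensors}

We first check that the values $\cN>4$ are out of reach of the unit roots, in
any signature. For Riemannian metrics this is known \cite{AGF,MS}.
\begin{cor}\label{rank2}
If a D-superalgebra with $N\ge5$ is spanned by $D$ and by operators $D_f$ of
covariantly constant second rank K-Y tensors, then $M$ is flat.
\end{cor}
\begin{demo}
The leading terms of Eqs.~(\ref{susy}) show that there are four anticommuting
unit roots $f_1,\dots,f_4$. The product $f_1f_2f_3$ is a symmetric involution
anticommuting with $f_4$. Its two eigenspaces are orthogonal and invariant, and
$f_4$ is an isomorphism between them commuting with $\hh$. Lemma \ref{split}
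then gives $\hh=0$.
\end{demo}

\subsection{Lie groups and symmetric spaces}

Let $K$ be a compact simply connected simple Lie group of even rank $r$, with a
bi-invariant metric. It is an irreducible Einstein manifold of even dimension,
with $R>0$. It has no covariantly constant two-form, and hence no unit root. Its
holonomy representation is the adjoint one, so $d=r$ and
\begin{equation}
\cN(K)=r\,.
\end{equation}
The supercharges can be written explicitly. By Kostant's theorem \cite{Ko},
$\cA$ is the Clifford algebra of the $r$-dimensional space of the primitive
invariant forms, which have odd degrees. If $p_1,\dots,p_r$ is a basis of this
space with $\{p_i,p_j\}=2\delta_{ij}$, the matrices
\begin{equation}
J_j=i\,p_j\,p_r\,P_+\,,\qquad j=1,\dots,r-1\,,
\end{equation}
satisfy Eqs.~(\ref{J}).

Thus $SU(2m+1)$ has exactly $2m$ supercharges, and $\cN$ is unbounded on
irreducible manifolds. According to Theorem \ref{su2}, the group $SU(5)$ carries
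an $N=4$ superalgebra with a transitive $SU(2)$ symmetry, although it is not
Ricci flat.

More generally, let $G/K$ be a simply connected spin symmetric space of compact
type and even dimension. The centralizer in the Lie algebra of $G$ of a Cartan
subalgebra of $K$ is a Cartan subalgebra. Hence
$d={\rm rank}\,G-{\rm rank}\,K$, and this is $\cN(G/K)$ whenever it is positive.

\subsection{Special holonomy and products}

None of the even-dimensional representations in Berger's list of non-symmetric
holonomies \cite{Be} has a zero weight. Thus a simply connected irreducible
Riemannian manifold which is not locally symmetric has $\cN=4$ if it is
hyper-K\"ahler, and $\cN=2$ otherwise. In particular, no choice of odd
self-adjoint first-order operators gives an $N=5$ superalgebra on the Euclidean
Taub-NUT space. The number $d$ is additive under products. Some values are
listed below, $AdS_3$ being understood as the universal cover.

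\begin{center}
\begin{tabular}{lcc}
\hline
manifold & signature & $\cN$\\
\hline
$\RR^n$ & Riemannian & $n$\\
holonomy $SU(m)$, $m\ge3$, or $Spin(7)$ & Riemannian & 2\\
Euclidean Taub-NUT, $K3$ & Riemannian & 4\\
$S^2\times\RR^4$, \ $S^3\times S^3\times S^3\times S^3$ & Riemannian & 4\\
$K3\times\RR^{2m}$, $m\ge1$ & Riemannian & $2m$\\
$E_8$ & Riemannian & 8\\
$\RR^{1,3}$ & Lorentzian & 4\\
$AdS_3\times S^3\times\RR^4$ & Lorentzian & 6\\
\hline
\end{tabular}
\end{center}

\section{Concluding remarks}

The two conclusions of the theory of the unit roots behave differently when
tensors of any rank are allowed. The restriction of the continuous symmetry to
$U(1)$ or $SU(2)$ is general, since it expresses only the freeness of an action
on a sphere. The restriction of the supersymmetry to $\cN\le4$ is special to the
second rank. It is replaced by the exact value $2\nu+2$.

The limits of these results should be stated. Corollary \ref{riem} concerns odd
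self-adjoint supercharges. Without one of these properties, or in indefinite
signature, our count refers to the covariantly constant roots. Remark
\ref{sharp} shows that other roots exist in split signature, and we do not know
whether they can increase the number of supercharges, or whether they occur in
Lorentzian signature. We have not considered external gauge fields.

\appendix

\section{Characters of the chiral spinors}

The multiplicities (\ref{KS}), and hence $\nu$, make sense for any subalgebra of
$so(V)$. The case $d>0$ below is essentially the factorization of the spinor
character given in Ref.~\cite{Pa}.

\begin{lem}\label{char}
Let $\dim V$ be even and let the complex algebra $\hh\subset so(V)$ act
completely reducibly on $V$, with zero weight of multiplicity $d$. If $d>0$, then
$\nu=d/2-1$. If $d=0$, then $2^\nu$ is the largest power of two dividing the
multiplicities of all the weights of $V$ or, equivalently, of all its
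irreducible constituents.
\end{lem}
\begin{demo}
The algebra $\hh$ is reductive and its Cartan subalgebra consists of semisimple
elements of $so(V)$. Hence $S^\pm$ are completely reducible. In a completely
reducible module, the multiplicities of the dominant weights and those of the
irreducible constituents are related by a unitriangular integer matrix. So $2^k$
divides all the multiplicities of one kind exactly when it divides all those of
the other kind.

Let $\Lambda$ be the lattice generated by the halves of the weights of $V$, with
a total order compatible with addition. Let $\lambda$ run over the positive
weights of $V$, with multiplicities $m(\lambda)$. In the ring
$\mathbb Z[\Lambda]$ put $y_\lambda=e^{-\lambda}$,
$\delta=\frac12\sum m(\lambda)\lambda$ and
\[
A=\prod_\lambda(1+y_\lambda)^{m(\lambda)}\,,\qquad
B=\prod_\lambda(1-y_\lambda)^{m(\lambda)}\,.
\]
The weights of the spinors are the half-sums with all choices of signs, and the
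chirality is the parity of the number of minus signs. For $d>0$ this gives
$\ch S^\pm=2^{d/2-1}e^\delta A$. The constant term of $A$ is one, so
$\nu_\pm=d/2-1$.

For $d=0$ the two characters are $e^\delta(A\pm B)/2$. The element $(A+B)/2$ has
constant term one, so it is not divisible by two. Write
$m(\lambda)=2^km_0(\lambda)$, with some $m_0(\lambda)$ odd, and define $A_0$ and
$B_0$ using $m_0$ in place of $m$. Then
\begin{equation}\label{fact}
\frac{A-B}{2}=2^k\;\frac{A_0-B_0}{2}\;
\prod_{s=0}^{k-1}\frac{A_0^{2^s}+B_0^{2^s}}{2}\,.
\end{equation}
All the fractions belong to $\mathbb Z[\Lambda]$, since $A_0\equiv B_0$ modulo
two. The last $k$ of them have constant term one. For the first one we write
$1+y_\lambda=(1-y_\lambda)+2y_\lambda$ and obtain
\[
\frac{A_0-B_0}{2}\equiv\sum_\lambda m_0(\lambda)\,y_\lambda\,
\frac{B_0}{1-y_\lambda}\pmod 2\,.
\]
If $\lambda_0$ is the smallest positive weight with odd $m_0(\lambda_0)$, the
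coefficient of $y_{\lambda_0}$ in this expression is odd. Thus no fraction on
the right of Eq.~(\ref{fact}) vanishes modulo two. The group ring of a lattice
over the field with two elements is an integral domain, so their product does
not vanish modulo two either. Hence $\nu=k$.
\end{demo}

\section{Lorentzian holonomy}

We use the notation of Section 3.3 and put $k=\dim V_L$. By minimality, $\hh_L$
preserves no proper non-zero non-degenerate subspace of $V_L$. We need two known
results about such algebras.

First, if $\hh_L$ is irreducible then it equals $so(V_L)$ \cite{DO}. This
equality is also clear for $k\le2$.

Second, suppose that $k\ge3$ and $\hh_L$ is not irreducible. Then it preserves a
null line $\RR p$. Write $V_L=\RR p\oplus\RR^{k-2}\oplus\RR q$, with $q$ null and
$g(p,q)=1$. For $e\in\RR^{k-2}$ let $N_e$ be the null rotation
\[
N_ep=0\,,\qquad N_eq=e\,,\qquad N_ee'=-g(e,e')\,p\quad(e'\in\RR^{k-2})\,.
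\]
The classification of B\'erard-Bergery and Ikemakhen \cite{BBI} (see also
\cite{GL}) gives the following alternative. In their types 1--3, $\hh_L$
contains all the $N_e$. In their type 4 there is an orthogonal splitting
$\RR^{k-2}=F_1\oplus F_2$ such that $\hh_L$ contains $N_e$ for $e\in F_1$ and,
for each $e\in F_2$, an element $X_e+N_e$ with $X_e\in so(F_1)$.

\begin{lem}\label{null}
The algebras $\hh_L\oplus\hh_R$ and $so(V_L)\oplus\hh_R$ give the same numbers
$\nu_\pm$.
\end{lem}
\begin{demo}
Only the second situation needs an argument. In type 4, $X_e$ is semisimple,
$N_e$ is nilpotent and they commute. By the Jordan decomposition, a tensor
annihilated by their sum is annihilated by each of them. Thus in all the types
the $\hh_L$-invariant forms are annihilated by all the $N_e$.

Write a form on $V_L$ as
$\omega=\alpha+p\wedge\beta+q\wedge\chi+p\wedge q\wedge\kappa$, where $\alpha$,
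$\beta$, $\chi$ and $\kappa$ are forms on $\RR^{k-2}$. Then
\[
N_e\omega=e\wedge\chi+p\wedge q\wedge\iota_e\chi
+p\wedge(e\wedge\kappa-\iota_e\alpha)\,.
\]
If this vanishes for all $e$, then $\chi=0$ and $e\wedge\kappa=\iota_e\alpha$.
For $e\ne0$ the images of $e\wedge$ and $\iota_e$ meet only in zero, so both
sides vanish. Hence $\alpha$ is a scalar and $\kappa$ has top degree.

It follows that the $\hh_L$-invariants of the Clifford algebra of $V_L$ are
$\CC1\oplus\CC\,{\rm vol}_L\oplus\mathcal I$, where $\mathcal I$ consists of
elements $p\wedge\beta$. The space $\mathcal I$ is an ideal of square zero,
because $p^2=0$ and $(p\wedge q)\,p=\pm p$ in the Clifford algebra. Let $\cA_R$
be the algebra of the $\hh_R$-invariants in the Clifford algebra of $V_R$. Using
graded tensor products, we have
\[
\cA=\hat\cA\oplus(\mathcal I\otimes\cA_R)\,,\qquad
\hat\cA=(\CC1\oplus\CC\,{\rm vol}_L)\otimes\cA_R\,.
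\]
Here $\hat\cA$ is the commutant of $so(V_L)\oplus\hh_R$ and contains $P_\pm$,
while the second summand is a nilpotent ideal. Therefore $\cA$ and $\hat\cA$
have the same irreducible representations, with the same ranks of $P_\pm$.
\end{demo}

\end{document}
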